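\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Isogenies over almost all quadratic fields]{Isogenies of Elliptic Curves over Almost All Quadratic Fields}
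\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and Kenku determined the degrees of the cyclic isogenies of elliptic curves over $\Q$.
We prove the following for $100\%$ of quadratic fields $K$, ordered by absolute discriminant.
\begin{itemize}
\item The prime degrees of $K$-rational isogenies of elliptic curves are exactly
$2$, $3$, $5$, $7$, $11$, $13$, $17$, $19$, $37$, $43$, $67$, $163$.
\item The degree of a cyclic $K$-rational isogeny either occurs over $\Q$,
or is one of $20$, $24$, $32$, $36$, $49$.
\end{itemize}
Moreover, only $O(X/\log X)$ quadratic fields of absolute discriminant at most $X$
admit a cyclic isogeny of degree greater than $163$.
We do not assume the Generalised Riemann Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field. We call $N$ a \textbf{cyclic isogeny degree} for $K$ if some elliptic
curve $E/K$ has a Galois-stable cyclic subgroup of order $N$, and we write $\Isog(K)$ for the set of such $N$.
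The theorems of Mazur \cite{Mazur} and Kenku \cite{Kenku} assert that
\[
\Isog(\Q) \; = \; \{1,2,\dotsc,19,\ 21,\ 25,\ 27,\ 37,\ 43,\ 67,\ 163\}.
\]
Over a quadratic field the set can be larger. Here are three ways in which this happens.
\begin{itemize}[leftmargin=5mm]
\item If $K$ is imaginary quadratic of class number $1$, then complex multiplication (CM)
puts every prime that splits in $K$ into $\Isog(K)$.
\item Some curves $X_0(N)$ with $N \notin \Isog(\Q)$ have infinitely many quadratic points.
For instance, $23 \in \Isog(K)$ for infinitely many quadratic $K$.
\item A rational point on the Atkin--Lehner quotient $X_0^+(N)$ lifts to a point of $X_0(N)$
of degree at most $2$. Galbraith \cite{Galbraith} found such a point without CM for $N=311$.
\end{itemize}
One expects all of this to be atypical, which leads to the following question.

\begin{question}\label{question}
What is $\Isog(K)$ for a typical quadratic field $K$?
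\end{question}

Earlier work fixes either the field or the degree. The closest results that we know of are these.
\begin{enumerate}[(I), leftmargin=8mm]
\item Momose \cite{Momose} showed that $\Isog(K)$ contains finitely many primes for every quadratic $K$
other than the imaginary fields of class number $1$. Assuming the Generalised Riemann Hypothesis (GRH),
Banwait \cite{Banwait} found these primes for three quadratic fields, and
Banwait, Najman and Padurariu \cite{BNP} found $\Isog(K)$ for nineteen.
Michaud-Jacobs \cite{MJ} and Banwait and Derickx \cite{BanwaitDerickx} bound isogeny primes $p$ across
families of fields, under restrictions on the curve or the isogeny at the primes above $p$.
\item Let $N \ne 37$ be such that $X_0(N)$ is hyperelliptic. Khawaja and Siksek \cite[Corollary 5]{KS}
showed that $X_0(N)(K)=X_0(N)(\Q)$ for $100\%$ of quadratic fields $K$.
\end{enumerate}
Results such as (II) cannot simply be summed over $N$, because an infinite union of sets of density $0$
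may have positive density. We treat all degrees at once, and obtain the following answer to Question~\ref{question}.

\begin{thm}\label{thm:main}
For $100\%$ of quadratic fields $K$, ordered by absolute discriminant,
\[
\Isog(\Q) \; \subseteq \; \Isog(K) \; \subseteq \; \Isog(\Q) \cup \{20,24,32,36,49\}.
\]
In particular, for $100\%$ of quadratic fields $K$ the primes in $\Isog(K)$ are exactly
$2$, $3$, $5$, $7$, $11$, $13$, $17$, $19$, $37$, $43$, $67$ and $163$.
\end{thm}

Most of the work goes into the large degrees, for which we have a quantitative statement.

\begin{thm}\label{thm:large}
The number of quadratic fields $K$ of absolute discriminant at most $X$
such that $\Isog(K)$ contains an integer greater than $163$ is $O(X/\log X)$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}[leftmargin=5mm]
\item The five extra degrees cannot be removed. For each of them $X_0(N)$ is an elliptic curve,
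and $N \in \Isog(K)$ whenever its twist by $K$ has positive rank. This happens for a positive proportion of $K$,
for instance by the recent proof of Goldfeld's conjecture \cite{Goldfeld}. We do not use this fact.
\item In place of GRH we use the zero-free half-plane for Dirichlet $L$-functions proved in the 2026
preprint \cite{QRH}. It is stated in Section~\ref{sec:primes} and enters only through Lemma~\ref{lem:signs}.
\end{itemize}

\medskip

Theorem~\ref{thm:large} comes from three propositions. Write $w$ for the Atkin--Lehner involution of $X_0(p)$,
and $\sigma$ for the non-trivial automorphism of the quadratic field $K$.
The first two propositions limit the number of fields that one prime can affect.

\begin{prop}\label{prop:AL}
Let $p$ be a prime exceeding a certain absolute constant, and let $K$ be a quadratic field.
Then every non-cuspidal point $P \in X_0(p)(K)$ without CM satisfies $P^\sigma=wP$.
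\end{prop}

\begin{prop}\label{prop:count}
For large primes $p$ we have $\# X_0^+(p)(\Q) \ll p (\log p)^3$.
\end{prop}

A bound polynomial in $p$ was obtained earlier by Dogra and Le Fourn \cite{DLF}, whose results we use.
These two propositions deal with the primes up to slightly less than $\sqrt{X}$. The third deals with all the others.

\begin{prop}\label{prop:range}
For all but $O(X/\log X)$ quadratic fields $K$ of absolute discriminant at most $X$,
no elliptic curve $E/K$ without CM has a $K$-rational isogeny of prime degree $p \ge \sqrt{X}/(\log X)^2$.
\end{prop}

\medskip

Section~\ref{sec:heights} gives two estimates for the N\'eron--Tate pairing on $J_0(p)$.
In Section~\ref{sec:AL} we combine them with two relations among Hecke operators to prove Proposition~\ref{prop:AL}.
Section~\ref{sec:count} proves Proposition~\ref{prop:count} by quadratic Chabauty, using only two newforms.
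Section~\ref{sec:primes} collects the facts about primes that are needed in Section~\ref{sec:range},
where we prove Proposition~\ref{prop:range}. The two theorems are deduced in Section~\ref{sec:main},
and Section~\ref{sec:future} lists some problems that remain.
Implied constants are absolute unless a dependence is indicated.

\section{Heights of points on $X_0(p)$}\label{sec:heights}

Let $p$ be a large prime and $J=J_0(p)$. For $Q \in X_0(p)(\overline{\Q})$ write $[Q]$ for the class of
$Q-\infty$ in $J(\overline{\Q}) \otimes \R$. The difference of the cusps $0$ and $\infty$ is torsion,
so $Q \mapsto [Q]$ is compatible with $w$ and with the Hecke correspondences.
For non-cuspidal $Q$ let $h(Q)$ be the logarithmic Weil height of $j(Q)$.
If the elliptic curves underlying $Q$ and $Q'$ are related by an isogeny of degree $n$, then comparison with the Faltings height gives
\begin{equation}\label{eqn:isogheight}
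h(Q') \; \ll \; h(Q)+\log (2n).
\end{equation}

We recall the local decomposition of the N\'eron--Tate pairing, following \cite{Gross} and \cite[Chapters II, III]{GZ}.
Let $F$ be a number field over which the points under discussion are rational, together with the elliptic points
and all points with $j \in \{1/p,2/p,3/p,4/p\}$. For a place $v$ of $F$ put $n_v=[F_v:\Q_v]/[F:\Q]$, and let
$\lvert \cdot \rvert_v$ extend a standard absolute value of $\Q$.
We define functions $i_v \ge 0$ and $k_v$ on pairs of distinct points, and extend them bilinearly.

Suppose that $v$ is finite, with uniformizer $\pi_v$. Let $\cX$ be the minimal resolution of the
Deligne--Rapoport model \cite{DR} over the integers of $F_v$. Let $i_v(Q,Q')$ be the intersection number of the
sections $Q$, $Q'$ of $\cX$, multiplied by $-\log \lvert \pi_v \rvert_v$. If $v \nmid p$, put $k_v=i_v$.
If $v \mid p$, give each edge of the dual graph of the special fibre resistance $1/\ord_v(p)$.
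The graph consists of two vertices $0$, $\infty$ joined by chains of resistance $1$, $2$ or $3$. By the mass formula,
the effective resistance between these vertices is $12/(p-1)$. Let $g(Q,Q')$ be the potential at the component
met by $Q$ when a unit current enters at the component met by $Q'$ and leaves at $\infty$, which is held at potential $0$.
Put $k_v=i_v+g \log p$. We have $0 \le g \le 3$, and $g(Q,Q') \le 12/(p-1)$ if either point reduces to a cusp.

Suppose that $v$ is infinite. Let $d$ denote hyperbolic distance, and let $\kappa_t(d)$ be the heat kernel of the
upper half-plane. It is positive, and $\kappa_t(d) \ll t^{-1}e^{-d^2/4t}$ for $t \le 1$.
Put $\cH_t(z,z')=\sum_\gamma \kappa_t(d(z,\gamma z'))$, where $\gamma$ runs over $\Gamma_0(p)/\{\pm 1\}$, and
\[
G(z,z') \; = \; 2\pi \int_0^\infty \left( \cH_t(z,z')-\frac{1}{\vol Y_0(p)} \right) dt .
\]
This is the hyperbolic Green function. For non-cuspidal $Q$, $Q'$ with representatives $z$, $z'$ at minimal distance, put
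\[
k_v(Q,Q')=G(z,z'), \qquad i_v(Q,Q')=2\pi \int_0^1 \kappa_t(d(z,z'))\, dt \; \gg \; \log^+ \frac{1}{d(z,z')} .
\]

The functions $-k_v$ give N\'eron's local symbols. Thus
\begin{equation}\label{eqn:Neron}
\langle D,D' \rangle \; = \; -\sum_v n_v k_v(D,D')
\end{equation}
for divisors of degree $0$ with disjoint, non-cuspidal supports. Write $\lVert \cdot \rVert$ for the associated norm, and put
$I(Q,Q')=\sum_v n_v i_v(Q,Q') \ge 0$.

We need a lower bound for $G$. Let $y(z)$ be the imaginary part of the $\mathrm{SL}_2(\Z)$-translate of $z$ in the standard fundamental domain.
Let $\nu(z) \ll y(z)$ be the number of $\gamma$ with $d(z,\gamma z) \le 1$.
A ball of radius $R$ is covered by $O(e^R)$ balls of radius $1/2$, so there are $O(\nu(z)e^R)$ elements $\gamma$ with $d(z,\gamma z) \le R$.
Hence $\cH_1(z,z) \ll \nu(z)$. Selberg's spectral gap $3/16$ \cite{Selberg} now gives
\begin{equation}\label{eqn:mixing}
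\cH_t(z,z')-\frac{1}{\vol Y_0(p)} \; \ll \; e^{-3t/16} \sqrt{\nu(z)\nu(z')} \qquad (t \ge 1).
\end{equation}
Use this for $t \ge 6 \log(p\, y(z) y(z'))$, and use positivity of the heat kernel for smaller $t$.
Since $\vol Y_0(p) \asymp p$, we obtain
\begin{equation}\label{eqn:Green}
k_v(Q,Q') \; \ge \; i_v(Q,Q')-O\left( \frac{\log p+y(z)+y(z')}{p} \right).
\end{equation}

The first estimate is a form of Mumford's inequality \cite{Mumford} which is uniform in $p$.

\begin{lem}\label{lem:offdiag}
If $Q \ne Q'$ are non-cuspidal, then
\[
\langle [Q],[Q'] \rangle \; \le \; -I(Q,Q')+O\left( \frac{h(Q)+h(Q')+\log p}{p} \right).
\]
\end{lem}
\begin{proof}
Choose distinct $a,a' \in \{1/p,2/p,3/p,4/p\}$, different from $j(Q)$ and $j(Q')$. Put
$A=j^*(a)/(p+1)$ and $A'=j^*(a')/(p+1)$. The polar divisor of $j$ is cuspidal, so $Q-A$ and $Q'-A'$ represent $[Q]$ and $[Q']$.
We claim that
\begin{equation}\label{eqn:cross}
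\sum_v n_v \bigl( \lvert k_v(Q,A') \rvert+\lvert k_v(A,Q') \rvert+\lvert k_v(A,A') \rvert \bigr)
\; \ll \; \frac{h(Q)+h(Q')+\log p}{p}.
\end{equation}
Let $\delta_v$ be minus the logarithm of the $v$-adic chordal distance on $\mathbb{P}^1$.
For finite $v$ the projection formula gives $(p+1)\, i_v(Q,A') \le \delta_v(j(Q),a')$.
For $v \mid p$ the points of $A'$ reduce to cusps, so $g(Q,A') \ll 1/p$.
For infinite $v$, summing the heat kernel over the fibre shows that $(p+1)\, k_v(Q,A')$ is the Green function of level $1$
at $(j(Q),a')$. This is
\[
\delta_v(j(Q),a')+O(1+\log^+ \lvert j(Q) \rvert_v).
\]
As $\sum_v n_v \delta_v(j(Q),a')=h(Q)+O(\log p)$, the first term of \eqref{eqn:cross} is as claimed. The other two are bounded in the same way.

Now apply \eqref{eqn:Neron}. At finite places $k_v \ge i_v$. At infinite places we have \eqref{eqn:Green},
and $y(z) \ll 1+\log^+ \lvert j(z) \rvert$.
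\end{proof}

\begin{lem}\label{lem:diag}
Let $P$ be non-cuspidal and without CM, and put $H=h(P)$. Then
\[
\lVert [P] \rVert^2 \; \ge \; \frac{H}{6}-O\left( \sum_e I(P,e)+\frac{H}{p}+\log(2+H)+\log p \right),
\]
where $e$ runs over the elliptic points of $X_0(p)$, of which there are at most four.
\end{lem}
\begin{proof}
Consider the $6$-fold differential
\begin{equation}\label{eqn:theta}
\theta \; = \; \frac{1}{j} \left( \frac{dj}{j} \right)^3 \left( \frac{dj}{j-1728} \right)^3
\; = \; \frac{1}{j-1728} \left( \frac{dj}{j} \right)^4 \left( \frac{dj}{j-1728} \right)^2 .
\end{equation}
It is a constant multiple of $\Delta(z)\, dz^6$. If $e_2$, $e_3$ are the sums of the elliptic points of orders $2$, $3$, then
\[
\divv(\theta) \; = \; j^*(\infty)-6\bigl( (0)+(\infty) \bigr)-3e_2-4e_3 .
\]
Let $\tau$ be a uniformizer at $P$ defined over $F$, and put
\[
k_v^* \; = \; \lim_{Q \rightarrow P} \bigl( k_v(P,Q)+\log \lvert \tau(Q) \rvert_v \bigr)
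+\frac{1}{6} \log \left\lvert \frac{\theta}{d\tau^6}(P) \right\rvert_v .
\]
This does not depend on $\tau$. Take $A$, $A'$ as in the previous proof, and compute $\langle P-A,P-A' \rangle$ by moving the second divisor
by $\divv(\tau)$, as in \cite[Section II.5]{GZ}. The product formula and \eqref{eqn:cross}, which also holds for $Q=Q'$, give
\begin{equation}\label{eqn:self}
\lVert [P] \rVert^2 \; = \; -\sum_v n_v k_v^*+O\left( \frac{H+\log p}{p} \right).
\end{equation}
Put $c_v=(\log^+ \lvert j(P) \rvert_v+\log^+ \lvert j(wP) \rvert_v)/(p+1)$.

Let $v$ be finite. A logarithmic differential is regular at the generic point of each component of the reduced special fibre,
and one of $j$, $j-1728$ is a unit there. By \eqref{eqn:theta}, $\theta$ has no vertical poles on the smooth locus of $\cX$.
Computing with an integral coordinate along $P$, we see that $k_v^*$ is at most $-i_v(P,\divv \theta)/6$, plus $3 \log p$ if $v \mid p$.
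Now $j^*(\infty)=(\infty)+p\,(0)$ and $i_v(P,j^*(\infty))=\log^+ \lvert j(P) \rvert_v$. The same formula for $wP$ shows that $i_v(P,(0)+(\infty))=c_v$. So
\[
k_v^* \; \le \; -\tfrac16 \log^+ \lvert j(P) \rvert_v+c_v+\sum_e i_v(P,e)+
\begin{cases} 3\log p & \text{if $v \mid p$} \\ 0 & \text{otherwise.} \end{cases}
\]

Let $v$ be infinite, let $z$ represent $P$, and write $y=y(z)$. Put
\[
G^*=\lim_{z' \rightarrow z} \bigl( G(z,z')+\log d(z,z') \bigr).
\]
Then
\[
k_v^* \; = \; G^*+\tfrac16 \log \bigl( (\operatorname{Im} z)^6 \lvert \Delta(z) \rvert \bigr)+O(1)
\; = \; G^*-\tfrac16 \log^+ \lvert j(P) \rvert_v+O(\log(2+y)).
\]
Using the bound on $\kappa_t$ for $t \le 1$, and \eqref{eqn:mixing} for $t \ge 1$, we get
\[
G^* \; \ll \; \nu(z)+\sum_{\gamma \ne 1} \log^+ \frac{1}{d(z,\gamma z)} .
\]
If $y \le 10$, then boundedly many $\gamma$ contribute, and $d(z,\gamma z)$ is small only near an elliptic point.
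The right-hand side is then $\ll 1+\sum_e i_v(P,e)$. If $y>10$, then $z$ is near a cusp of width $m \in \{1,p\}$, and only
the stabilizer of that cusp contributes. The right-hand side is then $\ll 1+y/m$. This is $\ll 1+c_v$,
because $\log \lvert j(P) \rvert_v \asymp y$, and $\log \lvert j(wP) \rvert_v \asymp py$ when $m=1$.

Substitute these bounds in \eqref{eqn:self}. By \eqref{eqn:isogheight} we have $\sum n_v c_v \ll (H+\log p)/p$.
By concavity, the terms $\log(2+y)$ contribute $O(\log(2+H))$.
\end{proof}

\section{Proof of Proposition~\ref{prop:AL}}\label{sec:AL}

Let $T_n$ be the Hecke operators on $J$, with $T_p=U_p$. They span a finite-dimensional real algebra, in which the series
below converge. As in the work of Mazur \cite{Mazur} and Merel \cite{Merel}, we exploit the part of $J$ that has rank $0$.

\begin{lem}\label{lem:Hecke}
Put $W(n)=\exp(-2\pi n/\sqrt{p})$.
\begin{enumerate}[(i)]
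\item The operator $\sum_{n \ge 1} W(n)\, T_n (1+w)$ is zero.
\item The operator $\sum_{n \ge 1} n^{-1} W(n)\, T_n (1-w)$ annihilates $J(\Q) \otimes \R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f=\sum a_n e^{2\pi i n z}$ be a newform of weight $2$ and level $p$. If $wf=f$, then the transformation law at the
fixed point $i/\sqrt{p}$ gives $f(i/\sqrt{p})=-f(i/\sqrt{p})$. So $\sum a_n W(n)=0$, which proves (i).
If $wf=-f$, then $L(f,1)=2\sum a_n W(n)/n$. By Kolyvagin and Logachev \cite{KL}, the $f$-component
of $J(\Q) \otimes \R$ vanishes when $L(f,1) \ne 0$. This proves (ii).
\end{proof}

Let $Q=(E,C)$ be a point without CM. For a cyclic subgroup $B \subset E$ with $B \cap C=0$, put $Q_B=(E/B,(B+C)/B)$.
These points are distinct, because $\operatorname{End}(E)=\Z$. The class $T_n[Q]$ is the sum of the $[Q_B]$ over the pairs $(k,B)$ with
$p \nmid k$ and $k^2 \lvert B \rvert=n$. Put
\[
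\varepsilon(m) \; = \; \sum_{k \ge 1,\ p \nmid k} W(k^2 m).
\]
Then $\varepsilon$ is decreasing, and $\varepsilon(m) \asymp p^{1/4} m^{-1/2}$ for $m \le \sqrt{p}$.
Also $\varepsilon(2)/\varepsilon(1) \rightarrow 1/\sqrt{2}$ as $p \rightarrow \infty$.
For every non-cuspidal $Q'$, Lemma~\ref{lem:Hecke}(i) says that
\begin{equation}\label{eqn:zero}
\sum_B \varepsilon(\lvert B \rvert) \langle [Q_B],[Q'] \rangle+\sum_B \varepsilon(\lvert B \rvert) \langle [(wQ)_B],[Q'] \rangle \; = \; 0 .
\end{equation}
The positive parts of these terms are summable by Lemma~\ref{lem:offdiag}, so the rearrangement is justified.

\begin{proof}[Proof of Proposition~\ref{prop:AL}]
Suppose that there are counterexamples $P$ for a sequence of primes $p \rightarrow \infty$.
By Mazur's theorem $P \ne P^\sigma$, and $P \ne wP$ since $P$ has no CM. Thus the set
\[
\Sigma \; = \; \{P,\ P^\sigma,\ wP,\ wP^\sigma\}
\]
has four elements. Put $H=h(P)$ and $M=\lVert [P] \rVert^2$. Then $\lVert [Q'] \rVert^2=M$ for all $Q' \in \Sigma$.
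A cyclic isogeny between curves without CM has minimal degree. So the isogeny theorem of Masser and W\"ustholz \cite{MW},
in the form \cite[Th\'eor\`eme 1.4]{GR}, gives $H \gg \sqrt{p}$.

Suppose that $h(Q),h(Q') \ll H$ in \eqref{eqn:zero}. Call a term \textbf{diagonal} if it pairs $[Q']$ with itself.
Each of the two sums has at most one diagonal term. By Lemma~\ref{lem:offdiag} and \eqref{eqn:isogheight},
the positive parts of all the other terms add up to
\begin{equation}\label{eqn:positive}
\ll \; \frac{1}{p} \sum_{n \ge 1} W(n) (H+\log n) \sum_{d \mid n} d \; \ll \; H .
\end{equation}
We apply this observation three times.

First take $Q=P$, and take for $Q'$ an elliptic point $e$. There are no diagonal terms, so
$\varepsilon(1) \langle [P],[e] \rangle \ge -O(H)$. Lemma~\ref{lem:offdiag} gives $I(P,e) \ll Hp^{-1/4}$.
Lemma~\ref{lem:diag} then shows that $M \ge H/7$ for large $p$.

Next take $Q=P$ and $Q'=P^\sigma$. A diagonal term has $\lvert B \rvert \ge 2$.
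If there are two, with orders $m$ and $m'$, then $pmm'$ is the degree of an endomorphism and hence a square, so one of $m$, $m'$ is at least $p$.
Therefore
\[
\langle [P],[P^\sigma] \rangle \; \ge \; -\frac{(\varepsilon(2)+\varepsilon(p))M+O(H)}{\varepsilon(1)}
\; = \; -\left( \frac{1}{\sqrt{2}}+o(1) \right) M .
\]
Put
\[
y \; = \; (1-w)([P]+[P^\sigma]) \; \in \; J(\Q) \otimes \R .
\]
Expand $\lVert y \rVert^2$. The cross terms that carry a minus sign pair distinct points, so Lemma~\ref{lem:offdiag} applies to them. For large $p$ we obtain
\begin{equation}\label{eqn:big}
\lVert y \rVert^2 \; \ge \; (4-2\sqrt{2}-o(1))M \; \ge \; M .
\end{equation}

Finally take any $Q$ without CM such that $h(Q) \ll H$, and any $Q' \in \Sigma$. The positive terms of \eqref{eqn:zero}
add up to $O(\varepsilon(1)M)$, and so the negative ones do too. Thus
\[
\sum_B \varepsilon(\lvert B \rvert) \, \bigl\lvert \langle [Q_B],[Q'] \rangle \bigr\rvert \; \ll \; \varepsilon(1) M .
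\]
For $1 \le N \le \sqrt{p}$ and all $m$ we have
\[
\sum_{k^2 m>N,\ p \nmid k} \frac{W(k^2 m)}{k^2 m} \; \ll \; \frac{1}{\sqrt{N}} \cdot \frac{\varepsilon(m)}{\varepsilon(1)} .
\]
Indeed, the left-hand side is $\ll (mN)^{-1/2}$, which suffices for $m \le \sqrt{p}$. It is also at most $\varepsilon(m)/m$,
which suffices for $m>\sqrt{p}$. Hence
\begin{equation}\label{eqn:tail}
\sum_{n>N} \frac{W(n)}{n} \, \bigl\lvert \langle T_n[Q],[Q'] \rangle \bigr\rvert \; \ll \; \frac{M}{\sqrt{N}} .
\end{equation}

We now let $p \rightarrow \infty$. Let $T$ run over the abstract Hecke ring $\Z[T_2,T_3,T_5,\dotsc]$.
Each $T$ acts on $J(\Q) \otimes \R$ as a self-adjoint operator with eigenvalues bounded independently of $p$, and $\lVert y \rVert^2 \le 16M$.
After passing to a subsequence, the limit
\[
\varphi(T) \; = \; \lim_{p \rightarrow \infty} \langle Ty,y \rangle/M
\]
therefore exists for every $T$. The element $Ty$ is a signed sum of $O_T(1)$ classes $[Q]$ to which \eqref{eqn:tail} applies.
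So the series
\[
\Lambda_m(T) \; = \; \sum_{\gcd(n,m)=1} \frac{\varphi(T_nT)}{n}
\]
converge absolutely. For the same reason we may pass to the limit in Lemma~\ref{lem:Hecke}(ii), which gives $\Lambda_1(T)=0$ for all $T$.
For a prime $\ell \nmid m$, the relation $T_\ell T_n=T_{\ell n}+\ell T_{n/\ell}$ (the last term being $0$ if $\ell \nmid n$) gives
\[
\ell \, \Lambda_{m\ell}(T) \; = \; \Lambda_m\bigl( (\ell+1-T_\ell)T \bigr).
\]
By induction $\Lambda_m=0$ for all squarefree $m$. Take $m$ to be the product of the primes up to $z$, and let $z \rightarrow \infty$.
We obtain $\varphi(1)=0$, whereas \eqref{eqn:big} gives $\varphi(1) \ge 1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:count}}\label{sec:count}

We use the quadratic Chabauty method of Balakrishnan and Dogra \cite{BD1} at the prime $3$.
As in \cite{BD2}, we count the zeros of a Coleman function by differentiating until it becomes algebraic.
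We choose the function so that three differentiations suffice, whatever the genus.

Write $C=X_0^+(p)$, and let $g \ll p$ be its genus. Let $J^+$ be its Jacobian, let $\iota : C \rightarrow J^+$ be the embedding
based at the cusp $\infty$, and let $\cP$ be the Poincar\'e bundle on $J^+ \times J^+$.
Let $\TT$ be the rational Hecke algebra of $J^+$. Each newform $f$ with $wf=f$, viewed over $\overline{\Q}_3$, gives an idempotent
$e_f \in \TT \otimes \overline{\Q}_3$ and a regular differential $\omega_f$ on $C$.
Let $\TT_1$ be the factor of $\TT$ belonging to the newforms of analytic rank $1$, and put $V=\TT_1 \cdot (J^+(\Q) \otimes \Q)$.
We shall use the following results.
\begin{enumerate}[(a), leftmargin=8mm]
\item The module $V$ is free of rank $1$ over $\TT_1$, by \cite{GZ} and \cite{KL}.
If $g \ge 2$ then $\dim \TT_1 \ge 2$, by \cite[Theorem 1.3]{DLF}.
\item Let $Z \in \TT_1$ be an endomorphism of $J^+$ of trace $0$. Then the line bundle $(\iota,Z\iota)^*\cP$ has degree $0$, and its class lies in $V$.
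This is \cite[Proposition 1.8(3)]{DLF}, where the isogeny factor is the one belonging to $\TT_1$.
So there is a point $c_Z \in J^+(\Q)$, with class in $V$, such that $(\iota,Z\iota+c_Z)^*\cP$ is trivial.
\item Fix a $\TT$-stable complement $U$ to the regular differentials in $H^1_{\mathrm{dR}}(C/\Q_3)$.
It determines a bilinear $3$-adic height pairing $(\,,)_3$ on $J^+(\Q)$, for which $\TT$ is self-adjoint \cite{MT}, \cite{BMS}.
After trivializing the bundle in (b), the function $x \mapsto (\iota x,Z\iota x+c_Z)_3$ on $C(\Q)$ becomes a sum of local terms \cite[Section 7]{BMS}.
The term at a prime $\ell \ne 3$ factors through the reduction graph. The term at $3$ is a Coleman function, analytic on each residue disc,
with differential
\[
\sum_f Z(f) \, \omega_f \int \eta_f \; + \; \gamma_Z .
\]
Here $Z(f)$ is the eigenvalue of $Z$ on $f$, the $\eta_f$ are fixed differentials of the second kind whose classes span the lines
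$e_f(U \otimes \overline{\Q}_3)$, and $\gamma_Z$ is a rational differential.
This is the description of a log function by its curvature; see \cite[Section 4]{Besser} and \cite[Sections 3, 4]{BMS}.
\item The curve $C$ has a regular semistable model over $\Z$ with irreducible fibres \cite[Section 5]{BDMTV}.
So the terms at $\ell \ne 3$ in (c) are constant.
\end{enumerate}
By Riemann--Roch we may take each $\eta_f$ to be regular away from $\infty$, with a pole of order at most $2g$ there.
The differential in (c) has no poles, so $\gamma_Z$ then has the same property.

Zeros and poles are counted with multiplicity in the following version of Rolle's theorem.

\begin{lem}\label{lem:Rolle}
Fix $0<r<r'<1$. Let $\phi$ be a non-constant meromorphic function on the open unit disc over $\mathbb{C}_3$.
Suppose that $\phi'$ has at most $m$ zeros and poles in $\lvert t \rvert \le r'$.
Then $\phi$ has $O_{r,r'}((m+2)\log(m+2))$ zeros and poles in $\lvert t \rvert \le r$.
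\end{lem}
\begin{proof}
The function $\phi$ has at most $m$ poles in $\lvert t \rvert \le r'$. Choose $r<\rho_1<\rho_2<r'$ with $\log(\rho_2/\rho_1) \gg 1/(m+1)$
such that $\phi'$ has no zeros or poles in $\rho_1 \le \lvert t \rvert \le \rho_2$. Write $\phi=\sum a_k t^k$ on this annulus.
A single term $ka_kt^{k-1}$ of $\phi'$ dominates throughout, and $\lvert k \rvert \le m+1$.
Let $n$ be the largest index that maximizes $\lvert a_n \rvert_3 \rho_1^n$. It is the number of zeros minus the number of poles of $\phi$
in $\lvert t \rvert \le \rho_1$. If $n>0$, then
\[
n^{-1} \lvert a_n \rvert_3 \rho_2^n \; \le \; \lvert na_n \rvert_3 \rho_2^n \; \le \; \lvert a_k \rvert_3 \rho_2^k
\; \le \; \lvert a_n \rvert_3 \rho_1^{n-k} \rho_2^k .
\]
So $(\rho_2/\rho_1)^{n-k} \le n$, which gives $n \ll (m+2)\log(m+2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The points of $C(\Q_3)$ lie in $\#C(\F_3) \ll g$ residue discs. In each of them they satisfy $\lvert t \rvert \le 1/3$ for an integral coordinate $t$.
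For $f$ belonging to $\TT_1$, let $\ell_f$ be the linear form $a \mapsto \int_0^a \omega_f$ on $J^+(\Q) \otimes \overline{\Q}_3$.
It factors through $e_f$, whose image is a line by (a).

Suppose that some $\ell_f$ is zero. Then $\int_\infty^x \omega_f$ vanishes on $C(\Q)$, and Lemma~\ref{lem:Rolle} gives $\#C(\Q) \ll g \log g$.
We may therefore assume that the $\ell_f$ are coordinates on $V \otimes \overline{\Q}_3$.

Choose distinct $f_1$, $f_2$ belonging to $\TT_1$, and write $e_i$, $\omega_i$, $\ell_i$ for the associated objects.
Express $e_1-e_2$ as a $\overline{\Q}_3$-linear combination of endomorphisms $Z$ as in (b).
Let $c \in V \otimes \overline{\Q}_3$ be the same combination of the $c_Z$, and let $\Theta$ be the same combination of the local terms at $3$.
After adding a constant to $\Theta$, we have
\[
\Theta(x) \; = \; (e_1\iota x,e_1\iota x)_3-(e_2\iota x,e_2\iota x)_3+(\iota x,c)_3 \qquad (x \in C(\Q)).
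\]
The right-hand side is a linear combination of $\ell_1(\iota x)^2$, $\ell_2(\iota x)^2$ and the $\ell_f(\iota x)$.
Subtracting this combination from $\Theta$ gives a Coleman function $\phi_0$ which vanishes on $C(\Q)$ and satisfies
\[
d\phi_0 \; = \; \omega_1 \int \xi_1+\omega_2 \int \xi_2+\gamma .
\]
Here $\xi_1$, $\xi_2$, $\gamma$ are rational differentials with at most $2g$ poles each.
Moreover $\xi_2$ is $-\eta_{f_2}$ plus a multiple of $\omega_2$, so it is not exact.

Put $u=\omega_2/\omega_1$, a non-constant rational function of degree $O(g)$. Define
\[
\phi_1=\frac{d\phi_0}{\omega_1}, \qquad \phi_2=\frac{d\phi_1}{du}=\int \xi_2+R,
\qquad \text{where} \quad R=\frac{\xi_1+u\xi_2+d(\gamma/\omega_1)}{du}.
\]
The rational function $R$ has degree $O(g)$. The rational differential $\xi=d\phi_2=\xi_2+dR$ is non-zero, because $\xi_2$ is not exact.
It follows that $\phi_2$, $\phi_1$ and $\phi_0$ are non-constant on every residue disc.

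Let $m_x$ be the total number of zeros and poles of $\xi$, $du$ and $\omega_1$ in the disc of $x \in C(\F_3)$. Then $\sum_x (m_x+2) \ll g$.
Apply Lemma~\ref{lem:Rolle} in turn to $\phi_2$, $\phi_1$ and $\phi_0$, with fixed radii decreasing to $1/3$.
It shows that the disc of $x$ contains $O((m_x+2)(\log g)^3)$ rational points. Summing over $x$ gives the proposition.
\end{proof}

\section{Two lemmas on primes}\label{sec:primes}

Our first lemma rests on the following result \cite{QRH}.

\begin{theorem}[OpenAI]
No Dirichlet $L$-function has a zero in the half-plane $\operatorname{Re}(s)>7/8$.
\end{theorem}

\begin{lem}\label{lem:signs}
Let $m$ be large, and let $\chi_1 \ne \chi_2$ be primitive quadratic characters of conductor at most $m$. Let $s_1,s_2 \in \{\pm 1\}$.
If $y \ge (\log m)^{20}$, then there are $\gg y/\log y$ primes $q \in (y/2,y]$ with $\chi_1(q)=s_1$ and $\chi_2(q)=s_2$.
\end{lem}
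\begin{proof}
Let $\chi$ be $\chi_1$, $\chi_2$ or $\chi_1\chi_2$. The theorem and the explicit formula give
$\sum_{n \le y} \chi(n)\Lambda(n) \ll y^{7/8} (\log my)^2$, which is $o(y)$.
Now sum $(1+s_1\chi_1(q))(1+s_2\chi_2(q)) \log q$ over the primes in $(y/2,y]$.
\end{proof}

The second lemma is a variant of the theorem of Davenport and Heilbronn \cite{DH} that almost every integer is the sum of a prime and a square.

\begin{lem}\label{lem:values}
Fix $A \ge 1$. For all but $O_A(X/\log X)$ integers $D$ with $\lvert D \rvert \le X$, the following holds.
Let $b \le (\log X)^A$ be odd and prime to $D$, and let $x_0^2-D$ be an odd multiple of $b$. Then
$(x^2-D)/b$ is prime for at least $\sqrt{X}/(b (\log X)^2)$ integers
\[
x \in [2\sqrt{X},3\sqrt{X}], \qquad x \equiv x_0 \pmod{2b}.
\]
\end{lem}
\begin{proof}
Let $\vartheta(n)$ be $\log n$ for prime $n$, and $0$ otherwise. On an interval $(Y,Y+Y']$ with $Y' \asymp Y^{3/4}$, let $\Lambda^\sharp(n)$
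be $\Pi/\varphi(\Pi)$ if $\gcd(n,\Pi)=1$, and $0$ otherwise. Here $\Pi$ is the product of the primes below $\exp((\log Y)^{1/10})$.
By \cite[Theorem 1.1(ii)]{MSTT}, in which proper prime powers are negligible, for every $M$ we have
\[
\sum_{Y<n \le Y+Y'} (\vartheta(n)-\Lambda^\sharp(n))\, e^{2\pi i n\alpha} \; \ll_M \; \frac{Y'}{(\log Y)^M}
\]
uniformly in $\alpha \in \R$.

Fix $b$ and $x_0$ modulo $2b$. Split $[3X/b,10X/b]$ into such intervals, and define $\Lambda^\sharp$ on each of them.
Put $F(bn)=\vartheta(n)-\Lambda^\sharp(n)$ for $n$ in this range, and let $F$ vanish elsewhere.
Its Fourier transform $\widehat{F}$ is $O_M(X(\log X)^{-M})$. With $x$ running over the progression in the statement, put
\[
R(D)=\sum_x F(x^2-D), \qquad S(\alpha)=\sum_x e^{2\pi i x^2 \alpha}.
\]
Counting solutions of $x_1^2+x_2^2=x_3^2+x_4^2$ gives $\int_0^1 \lvert S \rvert^4 \ll X \log X$. Thus
\[
\sum_{D \in \Z} \lvert R(D) \rvert^2 \; = \; \int_0^1 \lvert \widehat{F} S \rvert^2
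\; \le \; \lVert \widehat{F} \rVert_\infty \lVert \widehat{F} \rVert_2 \lVert S \rVert_4^2 \; \ll_M \; X^2 (\log X)^{2-M}.
\]
There are $O((\log X)^{2A})$ pairs $(b,x_0)$. Take $M$ large. For all but $O(X/\log X)$ values of $D$, we then have
$\lvert R(D) \rvert \le \sqrt{X}(\log X)^{-A-1}$ for every pair.

Now let $D$, $b$, $x_0$ be as in the statement, and write $x=x_0+2bt$. Then
\[
(x^2-D)/b \; = \; 4bt^2+4x_0t+(x_0^2-D)/b .
\]
This polynomial has no root modulo $2$. It has at most two roots modulo each odd prime, because $\gcd(x_0,b)=1$.
By the fundamental lemma of the sieve \cite[Chapter 6]{FI},
\[
\sum_x \Lambda^\sharp\bigl( (x^2-D)/b \bigr) \; \gg \; \frac{\sqrt{X}}{b(\log X)^{1/5}} .
\]
By the bound on $R(D)$, the same holds with $\vartheta$ in place of $\Lambda^\sharp$. Dividing by $\log(10X)$ gives the lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop:range}}\label{sec:range}

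Let $X$ be large, and let $K$ have discriminant $D$ with $\lvert D \rvert \le X$. After discarding $O(X/\log X)$ fields, we may assume that
$\lvert D \rvert>\sqrt{X}$, that $\lvert D \rvert$ is not prime, and that $D$ satisfies the conclusion of Lemma~\ref{lem:values} with $A=62$.
Suppose that $E/K$ has no CM and has a Galois-stable subgroup $C$ of prime order
\[
p \; \ge \; \sqrt{X}/(\log X)^2 .
\]
We shall obtain a contradiction. Let $\lambda : \operatorname{Gal}(\overline{K}/K) \rightarrow \F_p^\times$ give the action on $C$;
this is the \textbf{isogeny character}. Congruences between algebraic numbers will be taken modulo a fixed prime $\fP$ of $\overline{\Q}$ above $p$.

We recall some properties of $\lambda$ from \cite[Sections 5, 6]{Mazur} and \cite{Momose}.
The character $\lambda^{12}$ is unramified away from $p$, so we view it as a character on the ideals prime to $p$.
At a prime of residue characteristic at least $5$, the curve $E$ becomes semistable on adjoining a twelfth root of a uniformizer.
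So if $\fq$ has prime norm $q \notin \{2,3,p\}$, there is an algebraic integer $\beta_\fq$ whose reduction lies in $\F_p$, with $\beta_\fq^{12} \equiv \lambda^{12}(\fq)$,
such that one of the following holds.
\begin{itemize}[leftmargin=5mm]
\item We have $\beta_\fq \in \{\pm 1,\pm q\}$. We then call $\fq$ \textbf{multiplicative}.
\item The number $a_\fq=\beta_\fq+q/\beta_\fq$ is a rational integer with $\lvert a_\fq \rvert<2\sqrt{q}$.
\end{itemize}
In the second case, since the reduction of $\beta_\fq$ lies in $\F_p$,
\begin{equation}\label{eqn:ordinary}
\left( \frac{-q}{p} \right)=-1 \quad \Longrightarrow \quad \beta_\fq^2 \not\equiv -q, \quad \text{and so} \quad a_\fq \ne 0 .
\end{equation}
The next lemma goes back to Momose for unramified $p$. We give a proof that also covers $p \mid D$.

\begin{lem}\label{lem:signature}
For a suitable choice of $\fP$ there is an integer $6 \le r \le 12$ such that
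\[
\lambda^{12}((\alpha)) \; \equiv \; \alpha^r (\alpha^\sigma)^{12-r}
\]
for all integers $\alpha$ of $K$ prime to $p$. If $p \mid D$ we may take $r=12$.
\end{lem}
\begin{proof}
Let $\fp \mid p$, and let $K'$ be obtained from $K_\fp$ by adjoining a twelfth root of a uniformizer.
Over $K'$, inertia acts on $C$ by the $r_\fp$-th power of the fundamental character of level $1$, where $0 \le r_\fp \le 12 \ord_\fp(p)$.
For good reduction this is the classification of Oort and Tate \cite{OT}. For multiplicative reduction it is read off from the Tate curve.
The norm from $K'$ of a unit of $K_\fp$ is its twelfth power. So class field theory gives
\[
\lambda^{12}((\alpha)) \; = \; \prod_{\fp \mid p} \Norm_{\F_\fp/\F_p}(\alpha \bmod \fp)^{r_\fp} \; \equiv \; \alpha^r (\alpha^\sigma)^{r'}
\]
with $r,r' \ge 0$ and $r+r' \le 24$. If $p \mid D$ we can take $r'=0$, and in any case we can choose $\fP$ so that $r \ge r'$.

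By Proposition~\ref{prop:AL}, the pair $(E^\sigma,C^\sigma)$ is a quadratic twist of $(E/C,E[p]/C)$. So $\lambda \lambda^\sigma$ is the cyclotomic
character times a character of order at most $2$. Taking for $\alpha$ a primitive root modulo $p$, we get $2(r+r') \equiv 24 \pmod{p-1}$.
Thus $r+r'=12$.
\end{proof}

Put $L=(\log X)^{21}$. We call a prime of $K$ \textbf{small} if it is split and has norm in $[5,L]$.
Let $\fb$ be a product of powers of small primes with distinct norms, and suppose that $b=\Norm(\fb) \le (\log X)^{62}$.
Choose $x_0$ with $x_0+\sqrt{D} \in \fb$ and $x_0^2-D$ odd. Write $N=\sqrt{X}/b$.
By Lemma~\ref{lem:values} there are $\gg N/(\log X)^2$ integers $t$, in an interval of length $N$, such that
\begin{equation}\label{eqn:line}
(x_0+2bt+\sqrt{D}) \; = \; \fb \, \fq_t ,
\end{equation}
where $\fq_t$ has prime norm $q_t \le 10X/b$ and $q_t \notin \{2,3,p\}$.
Lemma~\ref{lem:signature} expresses $a_{\fq_t}$ modulo $p$ as an algebraic function of $t$.
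When $b \ge (\log X)^{20}$, the integer $a_{\fq_t}$ is much smaller than $p$.
We show that these two facts are incompatible, according to whether or not the function is linear.

\begin{lem}\label{lem:curve}
Suppose that $r<12$, so that $p \nmid D$. Let $\fb$ be any ideal prime to $p$, and let $m$, $y$ be integers prime to $p$.
Let $x$ run over $N$ consecutive terms of a progression with common difference $m$. Count those $x$ for which
$(x+y\sqrt{D})=\fb\fq$, where $\fq$ has prime norm $q \le Q$ with $q \notin \{2,3,p\}$, and where $\beta_\fq^2 \not\equiv -q$ if $r=6$. Their number is
\[
\ll \; \frac{N\sqrt{Q}}{p}+\left( 1+\frac{N}{p} \right) \sqrt{p} \, (\log p)^2 .
\]
\end{lem}
\begin{proof}
We may assume that $N \le p$ and $5\sqrt{Q} \le p$. Write $x=x_0+mt$ with $1 \le t \le N$. Modulo $\fP$, the numbers $x \pm y\sqrt{D}$ are the values at $t$ of
linear polynomials $l_1,l_2 \in \overline{\F}_p[T]$ with distinct roots. We treat the two signs of $x^2-Dy^2$ separately. Then $q \equiv q(t)$,
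where $q(T)=c_1l_1l_2$, and $(t,\beta_\fq)$ reduces to a point on the curve
\[
B^{12} \; = \; c_2 \, l_1(T)^r \, l_2(T)^{12-r}.
\]
Here $c_1$, $c_2$ are non-zero constants. The right-hand side has degree $12$, so it equals $1$ or $q(t)^{12}$ for only $O(1)$ values of $t$.
We may therefore ignore multiplicative $\fq$.

On each irreducible component of this curve consider the function $Z=B+q(T)/B$. We claim that $Z \notin \overline{\F}_p(T)$.
If $r>6$, then above the root of $l_2$ the function $Z$ has order $(12-r)/12$ relative to $l_2$, and this is not an integer.
If $r=6$, then $B^2=c\, q(T)$ on the component, and $Z=(1+1/c)B$. The component with $c=-1$ is excluded by hypothesis, and on the others
the claim holds because $q(T)$ is not a square.

Thus the points $(t,a_\fq)$ lie modulo $p$ on $O(1)$ absolutely irreducible plane curves of bounded degree, none of which is a line.
Such a curve has $O(1)$ points over $\F_p$ unless it is defined over $\F_p$. If it is, then Bombieri's bound \cite[Theorem 6]{Bombieri}
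shows that every non-trivial additive character of $\F_p^2$ has sum $O(\sqrt{p})$ over its points.
By completion of sums, it has $O(N\sqrt{Q}/p+\sqrt{p}\,(\log p)^2)$ points in the box $1 \le t \le N$, $\lvert a \rvert \le 2\sqrt{Q}$.
\end{proof}

\begin{lem}\label{lem:twelve}
We have $r=12$.
\end{lem}
\begin{proof}
Suppose that $r<12$, and first that $p \le X^{9/10}$. By Lemma~\ref{lem:signs} there is a small prime $\fl$ whose norm $\ell$ satisfies $(-\ell/p)=-1$.
Consider the character $\psi(\mathfrak{a})=\lambda^{12}(\mathfrak{a}) \Norm(\mathfrak{a})^{-6}$.
If $\psi(\fl)=1$, then $\beta_\fl^{12}=\ell^6$, since the difference is divisible by $\fP$ and has norm $(\log X)^{O(1)}$.
So $\fl$ is not multiplicative, and $\beta_\fl^2/\ell$ is a root of unity. This forces $\ell \mid a_\fl$, and hence $a_\fl=0$, contrary to \eqref{eqn:ordinary}.
Thus $\psi(\fl) \ne 1$, and we can choose a power $\fb$ of $\fl$ with
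\[
\psi(\fb) \ne 1, \qquad (\log X)^{20} \le b \le (\log X)^{62}.
\]
If $r=6$, then $\psi$ is trivial on principal ideals. So in \eqref{eqn:line} we have $\psi(\fq_t) \ne 1$, and therefore $\beta_{\fq_t}^2 \not\equiv -q_t$.
Whatever the value of $r$, Lemma~\ref{lem:curve} applies with $Q=10X/b$. It bounds the number of $t$ in \eqref{eqn:line} by
$O(N(\log X)^{-8}+X^{0.46})$, which is a contradiction.

Now suppose that $p>X^{9/10}$, and put $Q=p^{19/10}$. By Lemma~\ref{lem:signs} there are $\gg Q/\log Q$ primes $q \in (Q/2,Q]$ that split in $K$
and satisfy $(-q/p)=-1$. Let $\fq$ lie above such a $q$. By Minkowski's theorem, $\fq$ contains a non-zero element $x+y\sqrt{D}$ with $x,y \in \Z$ and
\[
\lvert x \rvert \le Q^{1/2} X^{1/4}, \qquad \lvert y \rvert \le Q^{1/2} X^{-1/4}.
\]
As $\lvert x \rvert<q$, we have $0<\lvert y \rvert<p$. We may assume that $\gcd(x,y)=1$.
Write $(x+y\sqrt{D})=\fb\fq$, so that $\Norm(\fb) \le 4\sqrt{X}<p$. No rational integer greater than $2$ divides $\fb$, so the least positive integer $m \in \fb$
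is at least $\Norm(\fb)/2$. Given $\fb$ and $y$, the integer $x$ lies in one class modulo $m$, and so in a progression with $O(Q^{1/2}X^{1/4}/\Norm(\fb))$ terms.

There are $O(Q^{1/2}X^{1/4} \log X)$ pairs $(\fb,y)$, and their progressions have total length $O(Q(\log X)^2)$.
By \eqref{eqn:ordinary} and Lemma~\ref{lem:curve}, the number of our primes $q$ is
\[
\ll \; (\log p)^4 \left( \frac{Q^{3/2}}{p}+\frac{Q}{p^{1/2}}+Q^{1/2}X^{1/4}p^{1/2} \right) \; \ll \; \frac{Q(\log p)^4}{p^{1/20}} .
\]
This is again a contradiction.
\end{proof}

\begin{lem}\label{lem:poly}
We have $p \le X^{100}$.
\end{lem}
\begin{proof}
Let $\fl$ be a small prime, of norm $\ell$, and take one relation $(\alpha)=\fl\fq$ from \eqref{eqn:line}.
Since $r=12$, the algebraic integer $(\beta_\fl \beta_\fq)^{12}-\alpha^{12}$ is divisible by $\fP$. It has degree at most $8$, and its conjugates are $O(X^{12})$.
So it vanishes if $p>X^{100}$. Comparing the primes above $\ell$, we then find that $\beta_\fl$ and $\fl$ generate the same ideal of algebraic integers.
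An automorphism of $\overline{\Q}$ that fixes $\beta_\fl$ therefore fixes $\fl$. As $\fl \ne \fl^\sigma$, this gives $K \subseteq \Q(\beta_\fl)$.
Hence $\lvert D \rvert \le 4\ell$, contradicting $\lvert D \rvert>\sqrt{X}$.
\end{proof}

For $\fb$ as in \eqref{eqn:line}, define $\beta_\fb$ multiplicatively from the $\beta_\fl$.

\begin{lem}\label{lem:slope}
Let $\fb$ be as in \eqref{eqn:line}, with $b \ge (\log X)^{20}$. There is a twelfth root of unity $\zeta$ such that
$\gamma=\zeta \beta_\fb$ satisfies
\[
\gamma+b/\gamma \in \Q, \qquad \gamma+b/\gamma \; \ll \; \sqrt{b} \, (\log X)^2 .
\]
\end{lem}
\begin{proof}
Write $\alpha_t=x_0+2bt+\sqrt{D}$. For each $t$ in \eqref{eqn:line} we have $\beta_{\fq_t} \equiv \alpha_t/(\zeta\beta_\fb)$ for some $\zeta$ with $\zeta^{12}=1$.
As $N<p$, this shows that only $O(1)$ of the $\fq_t$ are multiplicative. Keep a set $\mathcal{T}$ of $\gg N/(\log X)^2$ values of $t$ that share the same $\zeta$
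and have $\fq_t$ not multiplicative. Since $q_t=\alpha_t\alpha_t^\sigma/b$, for $t \in \mathcal{T}$ we have
\[
a_{\fq_t} \; \equiv \; \frac{\alpha_t}{\gamma}+\frac{\alpha_t^\sigma \gamma}{b} \; = \; ct+c', \qquad c=2(\gamma+b/\gamma),
\]
where $c'$ does not depend on $t$. Also $a_{\fq_t} \ll Y$, where $Y=\sqrt{X/b}$.

Two elements of $\mathcal{T}$ differ by a positive integer $v \ll (\log X)^2$. Hence $vc \equiv u$ for some rational integer $u \ll Y$.
Fix $t_0 \in \mathcal{T}$. For all $t \in \mathcal{T}$, the integer $u(t-t_0)$ is congruent modulo $p$ to $v(a_{\fq_t}-a_{\fq_{t_0}})$, which is $O(vY)$. If $u \ne 0$, it follows that
\[
\frac{N}{(\log X)^2} \; \ll \; \left( \frac{\lvert u \rvert N}{p}+1 \right) \frac{vY}{\lvert u \rvert}
\; \ll \; \frac{N}{(\log X)^6}+\frac{vY}{\lvert u \rvert}.
\]
So in all cases $u/v \ll Y(\log X)^2/N=\sqrt{b}\,(\log X)^2$.
The algebraic integer $vc-u$ is divisible by $\fP$, and its conjugates are $(\log X)^{O(1)}$.
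We shall only apply the lemma when $\fb$ has at most two prime factors, and we assume this. Then $vc-u$ has degree at most $16$,
so its norm is less than $p$ in absolute value. Hence $vc=u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
The character of $K$ differs from $(\cdot/p)$, because $\lvert D \rvert$ is not prime. By Lemmas~\ref{lem:signs} and~\ref{lem:poly},
there is a small prime $\fl_1$ whose norm satisfies $(-\ell_1/p)=-1$. Write $\beta_1=\beta_{\fl_1}$, and let $k$ be least with $\ell_1^k \ge (\log X)^{20}$.

Apply Lemma~\ref{lem:slope} to $\fb=\fl_1^k$. If $\fl_1$ were multiplicative, we would have $\lvert \gamma \rvert \in \{1,b\}$.
Then $\lvert \gamma+b/\gamma \rvert \ge b-1$, which is too large. So $\fl_1$ is not multiplicative, and $a_{\fl_1} \ne 0$ by \eqref{eqn:ordinary}.
Thus $F=\Q(\beta_1)$ is an imaginary quadratic field in which $\beta_1$ generates a split prime. Its discriminant is at most $4L$ in absolute value, so $F \ne K$.

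By Lemma~\ref{lem:signs} there is a small prime $\fl_2$ whose norm $\ell_2$ is inert in $F$. Apply Lemma~\ref{lem:slope} to $\fb=\fl_1^k\fl_2$.
It shows that $\gamma=\zeta\beta_1^k\beta_{\fl_2}$ is a root of a polynomial $T^2-\rho T+b$ with $\rho \in \Q$.
The part of the ideal $(\gamma)$ above $\ell_1$ is $(\beta_1)^k$, so every automorphism that fixes $\gamma$ acts trivially on $F$.
Hence $\Q(\gamma)=F$, and $\gamma$ has norm $b=\ell_1^k\ell_2$. This is impossible, because $\ell_2$ is inert in $F$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:large}}\label{sec:main}

We shall need the following classification \cite{Bars}.

\begin{theorem}[Bars]
Suppose that $X_0(N)$ has genus at least $2$ and infinitely many quadratic points. Then either $X_0(N)$ is hyperelliptic, in which case $N \le 71$, or
\[
N \in \{43,53,61,65,79,83,89,101,131\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
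Let $p_0$ be a large absolute constant. We first count the fields $K$ over which some $E$ has a Galois-stable subgroup $C$ of prime order $p>p_0$.

Suppose that $E$ has CM by an order in a field $F$. The endomorphism rings of $E$ and $E/C$ have class number at most $2$.
There are finitely many such orders, so we may assume that $p$ divides none of their discriminants.
Then the two orders are equal, and $C=E[\fp]$ for a split prime $\fp$. An automorphism over $K$ that is non-trivial on $F$ would carry
$E[\fp]$ to $E[\overline{\fp}]$. So $K=F$, and only finitely many fields arise.

Suppose that $E$ has no CM. Proposition~\ref{prop:range} accounts for $p \ge \sqrt{X}/(\log X)^2$.
For smaller $p$, Proposition~\ref{prop:AL} shows that $(E,C)$ maps to a point of $X_0^+(p)(\Q)$, and that $K$ is the field of definition of the points above it.
By Proposition~\ref{prop:count}, the number of fields that arise is
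\[
\ll \; \sum_{p<\sqrt{X}/(\log X)^2} p(\log p)^3 \; \ll \; \frac{X}{(\log X)^2}.
\]

It remains to consider $N \in \Isog(K)$ with $N>163$ and no prime factor greater than $p_0$.
Such an $N$ has a divisor $N' \in (163,163p_0]$, and $N' \in \Isog(K)$.
Each of these finitely many curves $X_0(N')$ has no non-cuspidal rational point, and by the theorem of Bars it has finitely many quadratic points.
So only finitely many further fields arise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inclusion holds for every $K$. The number of quadratic fields of absolute discriminant at most $X$ is $\asymp X$.
By Theorem~\ref{thm:large}, it is therefore enough to fix $N \le 163$ outside
$\Isog(\Q) \cup \{20,24,32,36,49\}$, and to show that $N \in \Isog(K)$ for $0\%$ of $K$.
The curve $X_0(N)$ has genus at least $2$, and its rational points are cusps. So $N \in \Isog(K)$ requires a point of $X_0(N)(K)$ that is not rational.
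If $X_0(N)$ is hyperelliptic, then $N \ne 37$ and the result (II) of the introduction applies.

By the theorem of Bars we are left with $N=53$, $61$, $65$, $79$, $83$, $89$, $101$, $131$.
For these levels, all but finitely many quadratic points $P$ satisfy $P^\sigma=w_NP$. This is due to Box \cite{Box} for the first three,
and to Najman and Vukorepa \cite{NV} for the others. Let $P$ be such a point and $K=\Q(P)$.
We restrict the ramified primes of $K$ by an argument of Ozman \cite{Ozman}.

Let $q \nmid 2N$ ramify in $K$. Then $P$ and $P^\sigma$ have the same reduction, which is a point of $X_0(N)(\F_q)$ fixed by $w_N$.
The fixed scheme of $w_N$ is \'etale over $\Z_q$, so $w_N$ has a fixed point in $X_0(N)(\Q_q)$.
The corresponding elliptic curve has CM by an order in $F=\Q(\sqrt{-N})$, and its $j$-invariant generates over $F$ a field containing the Hilbert class field $F_1$.
So if $q$ splits in $F$, then it splits completely in $F_1$.

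For our eight levels $F_1 \ne F$. The primes $q \nmid 2N$ that split in $F$ but not completely in $F_1$ therefore form a Frobenian set of some density $0<\alpha<1$,
and none of them divides the discriminant of $K$. By \cite[Theorem 10]{KS}, only $O(X/(\log X)^\alpha)$ positive integers up to $X$
have even valuation at every prime of such a set. The theorem follows.
\end{proof}

\section{Some Remaining Problems}\label{sec:future}

The following problems are left open by our arguments.
\begin{enumerate}[(I), leftmargin=8mm]
\item One expects only finitely many exceptional fields in Theorem~\ref{thm:large}. By its proof, this would follow from the conjecture of
Elkies \cite{Elkies} that $X_0^+(p)(Q)$ consists of cusps and CM points for large $p$. A bound $O(X^{1-\delta})$ would be a natural intermediate goal.
It requires a separate treatment of the fields $\Q(\sqrt{p})$, which we discarded.
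\item The zero-free half-plane supplies split primes $q$ with $(-q/p)=-1$ that are small compared with $p$.
It would be interesting to replace it by the large sieve, together with a different argument for the exceptional $p$.
\item Theorem~\ref{thm:main} does not describe the $K$-points of $X_0(37)$ and $X_0(43)$, as these degrees already occur over $\Q$.
One would like to know that neither curve acquires a new point over $100\%$ of quadratic fields.
\end{enumerate}

\end{document}
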